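\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Sun's conjecture on a sum of three integer parts for large integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b,c$ be positive integers. Z.-W. Sun conjectured that $\fl{x^2/a}+\fl{y^2/b}+\fl{z^2/c}$ represents every non-negative integer unless $(a,b,c)$ is $(1,1,1)$ or $(2,2,2)$. We prove that it represents every sufficiently large integer for all triples other than these two. This was known when $a=b=c$ and when $a,b,c\ge 5$ are pairwise coprime. We also prove Sun's companion conjecture on triangular numbers for all triples and all sufficiently large integers.
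\end{abstract}

\maketitle

\section{Introduction}

By the three square theorem of Gauss and Legendre, the positive integers missed by $x^2+y^2+z^2$ are those of the form $4^k(8l+7)$. More generally, every positive definite integral ternary quadratic form misses a whole arithmetic progression. Farhi \cite{fa} observed that this obstruction can disappear if the squares are divided by an integer and rounded down. For positive integers $a,b,c$, put
$$
F_{a,b,c}(x,y,z)=\fl{\frac{x^2}{a}}+\fl{\frac{y^2}{b}}+\fl{\frac{z^2}{c}}.
$$
Such a sum is called {\it universal} if its values on $\z^3$ include all non-negative integers, and {\it almost universal} if they include all but finitely many. Farhi conjectured that $F_{a,a,a}$ is universal for every $a\ge 3$. Several small values of $a$ are treated in \cite{fa}, \cite{maz}, \cite{hkr}, and \cite{sun}.

Sun \cite{sun} conjectured much more, namely that $F_{a,b,c}$ is universal unless $(a,b,c)$ is $(1,1,1)$ or $(2,2,2)$. He also conjectured that
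$$
G_{a,b,c}(x,y,z)=\fl{\frac{T_x}{a}}+\fl{\frac{T_y}{b}}+\fl{\frac{T_z}{c}},\qquad T_x=\frac{x(x+1)}2,
$$
is universal for every triple. Wu, Ni, and Pan \cite{wnp} took up the question of almost universality. Using congruence theta series, they proved that $F_{a,b,c}$ is almost universal if $a=b=c\ge3$, or if $a,b,c\ge5$ are pairwise coprime.

Here we settle the question of almost universality for both sums. We show that
$$
F_{a,b,c}\ \text{is almost universal}\iff (a,b,c)\ne(1,1,1),\,(2,2,2),
$$
and that $G_{a,b,c}$ is always almost universal. It follows that if $(a,b,c)\ne(1,1,1),(2,2,2)$, then $F_{ar^2,bs^2,ct^2}$ is universal for all but finitely many $(r,s,t)$. We do not compute the point from which all integers are represented, so the conjectures for all non-negative integers remain open.

As in the papers cited above, we prescribe the three fractional parts and then look for a representation by a ternary form. As in \cite{wnp}, the analytic input is the theory of weight $3/2$ forms, which we use through a theorem of Duke and Schulze-Pillot \cite{dsp}. Two difficulties arise for a general triple: the denominators may share prime factors in any pattern, and there may be very few fractional parts to choose from. We remove the first by assigning each prime to a single variable. For the second, we choose the fractional parts so that the quadratic field attached to the integer in question ramifies at $2$, which in most cases rules out spinor exceptions.

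All quadratic forms below are positive definite and ternary, with integral Gram matrix. The determinant of the Gram matrix of $f$ is written $df$, and $\langle\alpha,\beta,\gamma\rangle$ stands for $\alpha x^2+\beta y^2+\gamma z^2$. A representation over $\z$ or $\z_p$ is {\it primitive} if its coordinates generate the unit ideal. We write $\theta_p(f)\subseteq\q_p^\times$ for the group of spinor norms of the proper isometries of $f$ over $\z_p$. If the symmetries along two vectors $x,y$ preserve $\z_p^3$, then $f(x)f(y)\in\theta_p(f)$. The symmetry along $x\in\z_p^3$ does so whenever $f(x)$ is a unit. The {\it residue} of an integer modulo $d$ always means the least non-negative one.

For the theory of genera and spinor genera we refer to \cite{om}.

\section{Ternary forms and small denominators}

We use two known results on a ternary form $f$.

\begin{itemize}
\item[(A)] Every sufficiently large integer that is primitively represented by a form in the spinor genus of $f$ is represented by $f$ (Duke and Schulze-Pillot \cite{dsp}).
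\item[(B)] Let $m>0$ be primitively represented by $f$ over every $\z_p$. If for some prime $p$ the group $\theta_p(f)$ is not contained in the group of norms from $\q_p(\sqrt{-m\,df})$, then every spinor genus in the genus of $f$ represents $m$ primitively (see \cite{ehh}; the argument goes back to Kneser \cite{kn}).
\end{itemize}

\begin{lem}\label{large}
Let $m$ be primitively represented by $f$ over every $\z_p$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $\ord_p(m)$ is odd for some prime $p\nmid 2df$;
\item[(ii)] $\theta_2(f)\supseteq\z_2^\times$, and $\q_2(\sqrt{-m\,df})$ is a ramified extension of $\q_2$.
\end{itemize}
If $m$ is sufficiently large in terms of $f$, then $m$ is represented by $f$.
\end{lem}

\begin{proof}
In case (i), $\theta_p(f)$ contains $\z_p^\times$ and $\q_p(\sqrt{-m\,df})$ is ramified. The norm group of a ramified quadratic extension does not contain all units. So in either case (B) applies, and then (A) does.
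\end{proof}

\begin{lem}\label{dyadic}
Let $\alpha,\beta,\gamma\in\z_2^\times$. Suppose that $f$ over $\z_2$ and $m$ are as in one of the following cases:
\begin{itemize}
\item[(a)] $f\simeq\langle\alpha,\beta,2\gamma\rangle$ or $\langle\alpha,2\beta,4\gamma\rangle$, and $m$ is odd;
\item[(b)] $f\simeq\langle\alpha,\beta,\gamma\rangle$ or $\langle\alpha,2\beta,2\gamma\rangle$, and $m\alpha\beta\gamma\equiv1$ or $2\pmod 4$;
\item[(c)] $f\simeq\langle\alpha,4\beta,4\gamma\rangle$ with $\beta\equiv\gamma\equiv-\alpha\pmod4$, and $m\equiv\alpha\pmod 4$.
\end{itemize}
Then $m$ is primitively represented by $f$ over $\z_2$, and condition {\rm(ii)} of Lemma \ref{large} holds.
\end{lem}

\begin{proof}
In each case, $-m\,df$ is a square times an element congruent to $2$ or $3$ modulo $4$, so the extension is ramified. Since $4\nmid m$, any representation of $m$ over $\z_2$ is primitive.

We use two simple facts. First, $m$ is represented as soon as $m\equiv f(x)\pmod 8$ for a vector $x$ having an odd coordinate whose coefficient is a unit. Second, $\z_2^\times$ is generated modulo squares by $5$ and any unit congruent to $3$ modulo $4$.

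(a) The vectors with first coordinate $1$ give all four odd classes modulo $8$. Hence $f$ represents every unit, which proves both assertions.

(b) Let $f=\langle\alpha,\beta,\gamma\rangle$. We may assume that $\beta\equiv\gamma\pmod4$, so that $m\equiv\alpha$ or $2\pmod 4$. The values $\alpha$, $\alpha+4\beta$, $\beta+\gamma$, $\beta+\gamma+4\alpha$ cover these classes modulo $8$. Moreover, $\alpha(\alpha+4\beta)\equiv5\pmod 8$, and one of $\alpha\beta$ and $\alpha(\alpha+\beta+\gamma)$ is $3$ modulo $4$. Thus $\theta_2(f)\supseteq\z_2^\times$.

Now let $f=\langle\alpha,2\beta,2\gamma\rangle$. If $m$ is even, apply (a) to $m/2$ and $\frac12f(2x,y,z)$. If $m$ is odd, use the values $\alpha$ and $\alpha+2\beta+2\gamma$ when $\beta\equiv\gamma\pmod 4$, and the values $\alpha+2\beta$ and $\alpha+2\gamma$ otherwise. The group $\theta_2(f)$ contains $\alpha(\alpha+2\beta)$, which is $3$ modulo $4$. It also contains $5$, because the symmetries along $(0,1,0)$ and $(0,1,2)$ preserve $\z_2^3$.

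(c) The values $\alpha$ and $\alpha+4\beta$ show that $m$ is represented and that $5\in\theta_2(f)$. The symmetries along the first two basis vectors give $\alpha\beta\in\theta_2(f)$, and $\alpha\beta\equiv 3\pmod 4$.
\end{proof}

A few small triples escape our general arguments. They are handled with regular forms, in the manner of \cite{fa}, \cite{hkr}, and \cite{sun}. We claim no novelty for them.

\begin{prop}\label{table}
For each triple $(a,b,c)$ in Table \ref{tab}, the sum $F_{a,b,c}$ is universal.
\end{prop}

\begin{table}[ht]
\caption{Small triples}\label{tab}
\begin{tabular}{ccccl}
\hline
$(a,b,c)$ & $L$ & $g$ & $r$ & positive integers missed by $g$\\
\hline
$(1,1,2)$ & $2$ & $\langle2,2,1\rangle$ & $0,1$ & $4^k(8l+7)$\\
$(1,1,3)$ & $3$ & $\langle3,3,1\rangle$ & $1$ & $9^k(3l+2)$\\
$(1,1,4)$ & $4$ & $\langle4,4,1\rangle$ & $1$ & $4l+2,\ 4l+3,\ 4^k(8l+7)$\\
$(1,1,5)$ & $5$ & $\langle5,5,1\rangle$ & $0,1,4$ & $5l\pm2,\ 4^k(8l+7)$\\
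$(1,1,6)$ & $6$ & $\langle6,6,1\rangle$ & $4$ & $8l+3,\ 9^k(3l+2)$\\
$(1,1,21)$ & $21$ & $\langle21,21,1\rangle$ & $1,4,16$ & $4^k(8l+7),\ 9^k(3l+2)$,\\
 & & & & $49^k(7l+j)$ with $j=3,5,6$\\
$(1,2,3)$ & $6$ & $\langle6,3,2\rangle$ & $0,2$ & $3l+1,\ 4^k(8l+7)$\\
$(1,3,3)$ & $3$ & $\langle3,1,1\rangle$ & $1$ & $9^k(9l+6)$\\
$(1,3,6)$ & $6$ & $\langle6,2,1\rangle$ & $2,4$ & $4^k(8l+5)$\\
$(1,5,5)$ & $5$ & $\langle5,1,1\rangle$ & $2,4$ & $4^k(8l+3)$\\
$(2,2,8)$ & $8$ & $\langle4,4,1\rangle$ & $5$ & $4l+2,\ 4l+3,\ 4^k(8l+7)$\\
$(2,3,3)$ & $6$ & $\langle3,2,2\rangle$ & $2$ & $8l+1,\ 9^k(9l+6)$\\
$(3,3,6)$ & $6$ & $\langle2,2,1\rangle$ & $3,5$ & $4^k(8l+7)$\\
$(3,3,15)$ & $15$ & $\langle5,5,1\rangle$ & $9,11$ & $5l\pm2,\ 4^k(8l+7)$\\
$(3,15,15)$ & $15$ & $\langle5,1,1\rangle$ & $11,13$ & $4^k(8l+3)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Let $L$ be the least common multiple of $a,b,c$, and let $g=\langle L/a,L/b,L/c\rangle$. Then $g=LF_{a,b,c}+R$, where $R/L$ is the sum of the fractional parts of $x^2/a$, $y^2/b$, and $z^2/c$. Listing the squares modulo $a,b,c$ shows that each $r$ in the table is the only value of $R$ in its class modulo $L$. So it suffices that $g$ represents $Ln+r$ for one of the listed $r$.

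The last column is taken from Dickson's table of regular forms \cite[pp.~112--113]{di}. If a single $r$ is listed, then $Ln+r$ is never missed. If two are listed, then one of the numbers $Ln+r$ is $1$ or $2$ modulo $4$, and that number is not missed.

For $(1,1,5)$ and $(1,1,21)$, take $r=1$ if $Ln+1\equiv1$ or $2\pmod 4$, and take $r=4$ if $Ln+1\equiv3\pmod4$. If $4\mid Ln+1$, the other two numbers $Ln+r$ are $3$ modulo $4$ and distinct modulo $8$. One of them is therefore $3$ modulo $8$, and it is not missed.
\end{proof}

\section{When some denominator is odd}

From now on we write $(a_1,a_2,a_3)$ for $(a,b,c)$, and we permute the entries freely. We abbreviate the corresponding sum to $F$. The letter $n$ denotes an integer that is sufficiently large in terms of the triple.

A {\it splitting} of a triple $(c_1,c_2,c_3)$ of positive integers is an assignment of each prime $p\mid c_1c_2c_3$ to one index $i$ with $p\mid c_i$. Given a splitting, write $c_i=d_ie_i$, where $d_i$ is the largest divisor of $c_i$ composed of primes assigned to $i$. Put
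$$
D=d_1d_2d_3,\qquad u_i=\frac{De_i}{d_i},\qquad f=\langle u_1,u_2,u_3\rangle .
$$
The $d_i$ are pairwise coprime, $d_i$ is prime to $u_i$, and $d_i$ divides $u_j$ for $j\ne i$. For any given $i$ there is a splitting with $d_i=c_i$. If the $c_i$ are all odd, then $u_i\equiv Dc_i\pmod 8$. We call $w\in\z^3$ {\it admissible} if, for each $i$, no odd prime divides both $w_i$ and $d_i$.

\begin{lem}\label{split}
Let $w$ be admissible and let $m\equiv f(w)\pmod D$.
\begin{itemize}
\item[(i)] The integer $m$ is primitively represented by $f$ over $\z_p$ for every odd prime $p$, and no odd prime factor of $df$ divides $m$.
\item[(ii)] If $f(X)=m$, then $X_i^2\equiv w_i^2\pmod{d_i}$ for each $i$.
\end{itemize}
The same holds if the coefficients of $f$ are multiplied by powers of $2$.
\end{lem}

\begin{proof}
We have $f(X)\equiv u_iX_i^2\pmod{d_i}$, which gives (ii). If an odd prime $p$ divides $d_i$, then $m\equiv u_iw_i^2\not\equiv0\pmod p$, and Hensel's lemma applies. If $p\nmid 2D$, then $f$ is unimodular over $\z_p$. It then splits off a hyperbolic plane and represents every element primitively. Powers of $2$ play no role in this argument.
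\end{proof}

Fix a splitting of $(a_1,a_2,a_3)$. For an admissible $w$, let $r_i$ be the residue of $e_iw_i^2$ modulo $d_i$, and put
\begin{equation}\label{m}
m(w)=D\left(n+\frac{r_1}{d_1}+\frac{r_2}{d_2}+\frac{r_3}{d_3}\right).
\end{equation}
Then $m(w)\equiv f(w)\pmod D$. If $f(X)=m(w)$, then $(e_iX_i)^2/a_i=e_iX_i^2/d_i$ has fractional part $r_i/d_i$ by Lemma \ref{split}(ii). Hence
\begin{equation}\label{key}
f(X)=m(w)\quad\Longrightarrow\quad F(e_1X_1,e_2X_2,e_3X_3)=n.
\end{equation}
The next lemma provides enough choices for $m(w)$ modulo $4$.

\begin{lem}\label{residue}
Let $c$ be an odd positive integer other than $1,3,5,15$, and $21$. Then there is an integer $w$ prime to $c$ such that the residue of $w^2$ modulo $c$ is congruent to $2$ or $3$ modulo $4$.
\end{lem}

\begin{proof}
Let $c\ge3$ be odd, and let $S$ be the set of residues of squares prime to $c$. Suppose that every element of $S$ is $0$ or $1$ modulo $4$. If $r\in S$ and $\delta=\fl{4r/c}$, then $4r-\delta c\in S$.

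If $c\equiv1\pmod4$, this forces $\delta\in\{0,3\}$, so $S$ avoids the interval $(c/4,3c/4)$. If $c\equiv3\pmod 4$, it forces $\delta\in\{0,1\}$. By iteration, all digits of $r/c$ in base $4$ are then $0$ or $1$, so $S$ avoids $(c/3,c)$. Put $y=c/4$ in the first case and $y=c/3$ in the second. In both cases, no square prime to $c$ lies in $(y,3y)$.

Choose $k\ge0$ with $4^k\le y<4^{k+1}$. Since $4^{k+1}$ is a square prime to $c$, we have
\begin{equation}\label{y}
4^k\le y\le 4^{k+1}/3 .
\end{equation}
So $(y,3y)$ contains $(4^{k+1}/3,\,3\cdot4^k)$. Let $\ell$ be an odd prime with $4^{j+1}/3<\ell^2<3\cdot4^j$ for some $j\le k$. Then $(2^{k-j}\ell)^2\in(y,3y)$, and hence $\ell\mid c$.

For $j=1,2,3,4$, this applies to $\ell=3$, to $\ell=5$, to $\ell=11$ and $13$, and to $\ell=19$, respectively. For each $j\ge5$ it applies to a further prime, because there is a prime between $x$ and $6x/5$ for every $x\ge25$ (see \cite{na}).

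If $k\ge3$, we get $c\ge2145\cdot4^{k-3}$, whereas \eqref{y} gives $c<342\cdot4^{k-3}$. If $k=2$, then $15\mid c$ and $48\le c\le85$. So $c=75$ and $y=25$, contrary to \eqref{y}. If $k=1$, then $3\mid c$ and $12\le c\le21$, so $c$ is $15$ or $21$. If $k=0$, then $c\le5$.
\end{proof}

\begin{prop}\label{odd}
If $a_1,a_2,a_3$ are odd and not all equal to $1$, then $F$ is almost universal.
\end{prop}

\begin{proof}
For any splitting, the $u_i$ and $D$ are odd. Suppose that two of the values \eqref{m} differ by $2$ modulo $4$. Then one of them satisfies $m(w)u_1u_2u_3\equiv1$ or $2\pmod4$. By Lemmas \ref{large}, \ref{dyadic}(b), and \ref{split}(i), it is represented by $f$, and \eqref{key} shows that $F$ represents $n$. Two such values exist in the following three situations.

First, suppose that $a_3\notin\{1,3,5,15,21\}$. Take $d_3=a_3$. Then $r_3$ can be $1$, can be $4$, and by Lemma \ref{residue} can be $2$ or $3$ modulo $4$. We may therefore assume that all $a_i$ lie in $\{1,3,5,15,21\}$.

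Second, suppose that $a_3=21$ and $3\mid a_1a_2$. Take $d_3=7$ and $e_3=3$. Then $w_3=1,2$ give $r_3=3,5$.

Third, suppose that $a_3=21$ and $a_2=5$. Take $d_3=21$ and $d_2=5$. Each of $r_2,r_3$ can be $1$ or $4$ independently. This gives values $m,\ m+s,\ m+t,\ m+s+t$ with $s,t$ odd, and one of $s+t$ and $s-t$ is $2$ modulo $4$.

Apart from $(1,1,21)$, we are left with triples whose entries lie in $\{1,3,5,15\}$. Suppose that $a_3\in\{5,15\}$ and that the $a_i$ are not all congruent modulo $4$. Take $d_3=a_3$. The $u_i$ are not all congruent modulo $4$, so the numbers $u_i$ and $u_i+u_j$ with $i\ne j$ cover all classes modulo $4$. By adding $4u_k$ for an unused index $k$, we cover all classes modulo $8$. Hence $f$ represents every element of $\z_2$ primitively.

Let $m$ and $m'=m+3D/a_3$ be the values \eqref{m} for $r_3=1$ and $r_3=4$. If one of them satisfies Lemma \ref{large}(i), we are done. Otherwise, by Lemma \ref{split}(i), each is a square or twice a square. Exactly one of them is odd, and that one is a square. Their difference is fixed and $n$ is large, so the other is twice a square. It satisfies Lemma \ref{large}(ii), since $df$ is odd and $\theta_2(f)\supseteq\z_2^\times$ by Lemma \ref{dyadic}(b). Thus $F$ represents $n$.

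The remaining triples are
$$
(1,1,3),\ (1,3,3),\ (1,1,5),\ (1,5,5),\ (3,3,15),\ (3,15,15),\ (1,1,21),
$$
which appear in Proposition \ref{table}, and $(3,3,3)$, $(5,5,5)$, $(15,15,15)$. The last three are covered by the theorem of Wu, Ni, and Pan \cite{wnp} that $F_{a,a,a}$ is almost universal for $a\ge 3$.
\end{proof}

\begin{prop}\label{mixed}
Assume that no $a_i$ is divisible by $4$ and that exactly one or two of them are even. Then $F$ is almost universal.
\end{prop}

\begin{proof}
Suppose first that $a_1,a_2$ are even and $a_3$ is odd. Assign the prime $2$ to the index $1$, and choose an admissible $w$ with $w_1$ odd. Then $m(w)$ is odd, and the $2$-adic orders of $u_1,u_2,u_3$ are $0,2,1$. By Lemmas \ref{large}, \ref{dyadic}(a), and \ref{split}(i), the form $f$ represents $m(w)$, and \eqref{key} applies.

Now suppose that only $a_1$ is even. The $2$-adic orders of $u_1,u_2,u_3$ are $0,1,1$ for every splitting. By Lemma \ref{dyadic}(b), it is again enough to find two values \eqref{m} that differ by $2$ modulo $4$.

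If one of the odd entries, say $a_2$, is at least $5$, take $d_2=a_2$ and $r_2=1,4$. The two values differ by $3D/a_2$, which is $2$ modulo $4$.

If $a_1=2c$ with $c\ge5$, take $d_1=a_1$. Choosing $w_1\equiv1$ or $2\pmod c$ with either parity, we obtain $r_1=1,\ 4,\ c+1,\ c+4$. We use the pair $4,\,c+1$ if $c\equiv1\pmod4$, and the pair $1,\,c+4$ if $c\equiv3\pmod4$. Since $D/d_1$ is odd, the two values differ by $2$ modulo $4$.

In the remaining cases, $a_1\in\{2,6\}$ and $a_2,a_3\in\{1,3\}$. These six triples appear in Proposition \ref{table}.
\end{proof}

\section{When every denominator is even}

When all three denominators are twice an odd number, we prescribe the parities of the variables by passing to a sublattice.

\begin{prop}\label{even}
Let $a_i=2b_i$, where $b_1,b_2,b_3$ are odd and not all equal to $1$. Then $F$ is almost universal.
\end{prop}

\begin{proof}
Let $b_3$ be the largest of the $b_i$, and take a splitting of $(b_1,b_2,b_3)$ with $d_3=b_3$. Let $\epsilon\in\{0,1\}^3$, and let $w$ be admissible with $w\equiv\epsilon\pmod2$. Let $s_i$ be the residue of $e_iw_i^2$ modulo $2d_i$, and put
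$$
m=D\left(2n+\frac{s_1}{d_1}+\frac{s_2}{d_2}+\frac{s_3}{d_3}\right).
$$
Then $m\equiv f(w)\pmod{2D}$, and in particular $m\equiv f(\epsilon)\pmod 2$. If $f(X)=m$ and $X\equiv\epsilon\pmod2$, then $e_iX_i^2\equiv s_i\pmod{2d_i}$ by Lemma \ref{split}(ii). It follows that $F(e_1X_1,e_2X_2,e_3X_3)=n$.

Call $\epsilon$ {\it good} if, for some ordering $i,j,k$ of the indices, one of the following holds:
\begin{enumerate}
\item $\epsilon_i=\epsilon_j=1$, $\epsilon_k=0$, and $u_i\equiv u_j\pmod4$;
\item $\epsilon_i=\epsilon_j=0$, $\epsilon_k=1$, and $u_i\equiv u_j\equiv-u_k\pmod4$.
\end{enumerate}
We claim that a vector $X$ as above exists whenever $\epsilon$ is good and
\begin{equation}\label{mod4}
m\equiv f(\epsilon)\pmod4 .
\end{equation}

Let $K=\z\epsilon+2\z^3$. Since $4\nmid f(\epsilon)$, any $X\in K$ with $f(X)=m$ is congruent to $\epsilon$ modulo $2$. At odd primes $K$ agrees with $\z^3$, so Lemma \ref{split}(i) applies to the restriction of $f$ to $K$.

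In case (2), this restriction is $\langle u_k,4u_i,4u_j\rangle$, and it represents $m$ by Lemmas \ref{large} and \ref{dyadic}(c). In case (1), the restriction of $f/2$ to $K$ has Gram matrix
$$
\frac12\begin{pmatrix}u_i+u_j&u_i-u_j\\ u_i-u_j&u_i+u_j\end{pmatrix}\perp\langle2u_k\rangle .
$$
The binary block is integral, with odd diagonal entries and odd determinant. So this form is of the shape $\langle\alpha,\beta,2\gamma\rangle$ over $\z_2$. It represents the odd integer $m/2$ by Lemmas \ref{large} and \ref{dyadic}(a). This proves the claim.

There is a good $\epsilon$ with either prescribed value of $\epsilon_3$. Indeed, if the $u_i$ are all congruent modulo $4$, then every $\epsilon$ with exactly two entries $1$ is good. Otherwise there are two good vectors whose sum is $(1,1,1)$.

Suppose that $b_3\ge5$. If $b_3\equiv1\pmod4$, take a good $\epsilon$ with $\epsilon_3=0$. Then $s_3$ can be $4$ or $b_3+1$. If $b_3\equiv3\pmod4$, take a good $\epsilon$ with $\epsilon_3=1$. Then $s_3$ can be $1$ or $b_3+4$. In both cases the two resulting values of $m$ differ by $2$ modulo $4$, so one of them satisfies \eqref{mod4}.

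Now suppose that $b_3=3$, so that $D=3$. A direct computation gives
$$
m-f(\epsilon)\equiv2n+2\sum_{i\le2,\ b_i=3}\epsilon_i\pmod4 .
$$
Hence the following good vectors satisfy \eqref{mod4}:
$$
\begin{array}{c|cc}
(b_1,b_2,b_3)&n\ \text{even}&n\ \text{odd}\\ \hline
(3,3,3)&(1,1,0)&(0,1,1)\\
(1,3,3)&(1,0,0)&(0,1,1)\\
(1,1,3)&(1,1,0)&
\end{array}
$$

It remains to represent an odd $n$ by $F_{2,2,6}$. Choose $m\in\{2n+1,2n+2\}$ prime to $3$. The form $\langle1,1,3\rangle$ has class number one and represents $m$ primitively over every $\z_p$. So there is a primitive solution of $m=x^2+y^2+3z^2$. If $m=2n+1\equiv3\pmod4$, then $x,y$ are even and $z$ is odd. If $m=2n+2\equiv0\pmod4$, then $z$ and exactly one of $x,y$ are odd. In both cases
$$
F_{2,2,6}(x,y,3z)=\fl{\frac{x^2}2}+\fl{\frac{y^2}2}+\fl{\frac{3z^2}2}=n,
$$
as required.
\end{proof}

Propositions \ref{table}, \ref{odd}, \ref{mixed}, and \ref{even} together give the main result.

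\begin{thm}\label{main}
Let $a,b,c$ be positive integers. Every sufficiently large integer is of the form
$$
\fl{\frac{x^2}{a}}+\fl{\frac{y^2}{b}}+\fl{\frac{z^2}{c}}\qquad(x,y,z\in\z)
$$
if and only if $(a,b,c)$ is neither $(1,1,1)$ nor $(2,2,2)$.
\end{thm}

\begin{proof}
The sum $F_{1,1,1}$ misses every integer $8l+7$, and $F_{2,2,2}$ takes only even values. Consider any other triple. If $4\mid a$, then every value of $F_{a/4,b,c}$ is a value of $F_{a,b,c}$, and similarly for $b$ and $c$. So we divide the entries by $4$, one step at a time, for as long as possible.

If we arrive at $(1,1,1)$ or $(2,2,2)$, then the preceding triple was $(1,1,4)$ or $(2,2,8)$ up to order, and Proposition \ref{table} applies. Otherwise the final triple is covered by Proposition \ref{odd}, \ref{mixed}, or \ref{even}.
\end{proof}

\begin{cor}
Let $(a,b,c)\ne(1,1,1),(2,2,2)$. Then $F_{ar^2,bs^2,ct^2}$ is universal for all but finitely many triples $(r,s,t)$ of positive integers.
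\end{cor}

\begin{proof}
By Theorem \ref{main}, there is an $N$ such that $F_{a,b,c}$ represents all integers $\nu\ge N$. The same is then true of $F_{ar^2,bs^2,ct^2}$. Apart from finitely many $(r,s,t)$, one of the three denominators, say $C$, is at least $4N$. For $0\le \nu<N$, the interval $[\sqrt{C\nu},\sqrt{C(\nu+1)}\,)$ then has length at least $1$. So $\nu=\fl{z^2/C}$ for some integer $z$.
\end{proof}

\section{When the squares are replaced by triangular numbers}

Since $8T_x+1=(2x+1)^2$, we now need representations by three odd squares that lie in given classes modulo a power of $2$.

\begin{lem}\label{congruence}
Let $f$ be a ternary form and let $k\ge1$. Let $m$ be an integer such that
\begin{itemize}
\item[(i)] $m$ is primitively represented by $f$ over $\z_p$ for every odd prime $p$;
\item[(ii)] $\ord_2(m)\le k$, and $m=f(\xi)$ for some $\xi\in(\z_2^\times)^3$;
\item[(iii)] $\ord_p(m)$ is odd for some prime $p\nmid2df$.
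\end{itemize}
If $m$ is sufficiently large in terms of $f$ and $k$, then $m=f(X)$ for some $X\in\z^3$ with $X_i^2\equiv\xi_i^2\pmod{2^k}$ for each $i$.
\end{lem}

\begin{proof}
Let $K$ be the lattice of all $X\in\z^3$ such that $X\equiv\lambda\xi\pmod{2^{2k}}$ for some $\lambda\in\z$. Only finitely many lattices arise in this way. The index of $K$ is a power of $2$, and $\xi$ is a primitive vector of $K\otimes\z_2$. By Lemma \ref{large}(i), there is an $X\in K$ with $f(X)=m$. Then $m\equiv\lambda^2m\pmod{2^{2k}}$, and hence $\lambda^2\equiv1\pmod{2^k}$.
\end{proof}

\begin{thm}\label{triangular}
For all positive integers $a,b,c$, every sufficiently large integer is of the form
$$
\fl{\frac{T_x}{a}}+\fl{\frac{T_y}{b}}+\fl{\frac{T_z}{c}}\qquad(x,y,z\in\z).
$$
\end{thm}

\begin{proof}
Write $a_i=2^{h_i}b_i$ with $b_i$ odd, and assume that $h=h_1$ is the largest exponent. Take a splitting of $(b_1,b_2,b_3)$ in which $d_i=b_i$ for an index $i$ with $b_i$ largest. Put
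$$
M=2^{h+3}D,\qquad g=\langle u_1,\,2^{h-h_2}u_2,\,2^{h-h_3}u_3\rangle .
$$
For a vector $X$ with odd coordinates, define $x_i$ by $2x_i+1=e_iX_i$, and let $\Gamma(X)=\sum_i\fl{T_{x_i}/a_i}$. We have
$$
\frac{T_{x_i}}{a_i}=\frac{e_iX_i^2}{2^{h_i+3}d_i}-\frac1{8a_i}
\qquad\text{and}\qquad
\sum_i\frac{T_{x_i}}{a_i}=\frac{g(X)}M-\sum_i\frac1{8a_i}.
$$

Let $w$ be an admissible vector with odd coordinates, and put $m=g(w)+M(n-\Gamma(w))$. Suppose that $g(X)=m$ and $X_i^2\equiv w_i^2\pmod{2^{h+3}}$ for each $i$. By Lemma \ref{split}(ii), these congruences also hold modulo $d_i$. So $X$ and $w$ give the same fractional parts, and $\Gamma(X)=n$.

We apply Lemma \ref{congruence} to $g$ with $k=h+3$. Condition (i) follows from Lemma \ref{split}(i). Since $u_1$ is odd, the equation $g(\xi_1,w_2,w_3)=m$ has a solution $\xi_1\in\z_2^\times$ with $\xi_1^2\equiv w_1^2\pmod{2^{h+3}}$. Hence (ii) holds if $\ord_2(g(w))\le h+2$.

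To obtain (iii), it is enough to find two admissible vectors $w,w'$ with odd coordinates such that
\begin{equation}\label{two}
\ord_2(g(w))=\ord_2(g(w'))\le h+2\quad\text{and}\quad g(w)\not\equiv g(w')\pmod M .
\end{equation}
Indeed, the corresponding integers $m,m'$ then have the same $2$-adic order and a fixed non-zero difference. For large $n$, their odd parts cannot both be squares. By Lemma \ref{split}(i), one of them satisfies (iii).

The class of $g(w)$ modulo $8$ does not depend on $w$. By changing $w_1$ within its class modulo $2d_1$, we can move $g(w)$ to any class modulo $2^{h+3}$ lying over this class, while keeping $g(w)$ fixed modulo $D$. Therefore \eqref{two} can be achieved in the following cases.
\begin{itemize}
\item If $h\ge1$ and $8\nmid g(w)$, arrange that $g(w')\equiv g(w)+8\pmod{16}$.
\item If $h\ge2$ and $8\mid g(w)$, arrange that $g(w)\equiv8$ and $g(w')\equiv24\pmod{32}$.
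\item If $d_i=b_i\ge5$, take $w_i\equiv1$ and $w_i'\equiv2\pmod{d_i}$. For $h=0$, both $g(w)$ and $g(w')$ are odd. For $h=1$ and $8\mid g(w)$, arrange that both are $8$ modulo $16$.
\end{itemize}
In the remaining cases all $b_i$ lie in $\{1,3\}$, and either $h=0$, or $h=1$ and $8\mid g(w)$.

Suppose that $h=1$ and $8\mid g(w)$. Then exactly two entries are even, say $a_1$ and $a_2$, and $b_1+b_2+2b_3\equiv0\pmod8$. So the triple is $(2,2,3)$ or $(6,6,1)$. Let $g'$ be $\langle3,3,2\rangle$ or $\langle1,1,6\rangle$, respectively. With $X_i=2x_i+1$, we have $\sum_iT_{x_i}/a_i=(g'(X)-8)/48$.

We apply Lemma \ref{congruence} to $g'$ with $k=4$. We take either $m=48n+8$ with $\xi_1^2\equiv\xi_2^2\equiv1\pmod{16}$, or $m=48n+56$ with $\xi_1^2\equiv\xi_2^2\equiv9\pmod{16}$. Both choices satisfy (i) and (ii), and as above one of them satisfies (iii). Since $m\equiv2\pmod3$, the coordinate $X_i$ is prime to $3$ whenever $3\mid a_i$, and then $3\mid T_{x_i}$. So the fractional parts of the $T_{x_i}/a_i$ are $0,0,0$ for the first choice and $\frac12,\frac12,0$ for the second. In both cases the integer parts add up to $n$.

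Finally, suppose that $h=0$. The triple $(1,1,1)$ is Gauss's theorem on triangular numbers. For $(1,1,3)$, $(1,3,3)$, and $(3,3,3)$, consider respectively the equations
\begin{gather*}
24n+7=3X_1^2+3X_2^2+X_3^2,\qquad 24n+5=3X_1^2+X_2^2+X_3^2,\\
24n+11=X_1^2+X_2^2+X_3^2 .
\end{gather*}
They are solvable by the last column of Table \ref{tab} and the three square theorem. In the third equation all $X_i$ are odd. In the first two, either all $X_i$ are odd, or one is odd and the other two terms add up to $4(s^2+3t^2)$ with $s+t$ odd. The identity
$$
4(s^2+3t^2)=(s+3t)^2+3(s-t)^2
$$
then gives a solution in odd integers $X_i=2x_i+1$.

Note that $T_{x_i}\equiv1\pmod3$ if $3\mid X_i$, and $3\mid T_{x_i}$ otherwise. In the first two equations, $X_i$ is prime to $3$ whenever $a_i=3$. So the $T_{x_i}/a_i$ are integers with sum $n$. In the third, exactly one $X_i$ is divisible by $3$, and the $T_{x_i}/3$ have sum $n+\frac13$. In every case the integer parts add up to $n$.
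\end{proof}

\end{document}
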